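\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\TV}{\mathrm{TV}}

\title[Cutoff criterion and limit profiles for the $\eps$-SIS model]{A sharp cutoff criterion and the limit profiles for the logistic SIS epidemic model with self-infection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Luczak and Ross proved that the logistic SIS epidemic with self-infection has a cutoff with a constant window when its rates are fixed. We let the infection, recovery and self-infection rates depend on the population size $N$ in an arbitrary way, and give an explicit necessary and sufficient condition for cutoff. Whenever the condition holds, we find the cutoff time, the optimal window and all limit profiles of the worst-case total variation distance. For fixed rates the profile is Gaussian, with an explicit constant. Elsewhere in the parameter range we find Poisson, noncentral chi-square, Gumbel and exponential profiles, as well as mixtures governed by a gamma variable. For example, a supercritical epidemic with fixed infection and recovery rates has a cutoff exactly when its self-infection rate is of larger order than $1/(N\log N)$.
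\end{abstract}

\maketitle

\section{Introduction}

The logistic SIS epidemic model with self-infection, or $\eps$-SIS model, counts the infected members of a population of size $N$. It is the continuous-time birth-and-death chain $X_N$ on $\{0,\ldots,N\}$ with transitions
\begin{align*}
 &x\mapsto x+1 \text{ at rate } b(x):=\lambda x(1-x/N)+\eps(N-x),\\
 &x\mapsto x-1 \text{ at rate } d(x):=\mu x .
\end{align*}
Here $\lambda>0$ is the contact rate, $\mu>0$ is the recovery rate, and $\eps>0$ is the rate at which a healthy individual is infected from outside. Write $P_N^t$ for the transition function, $\pi_N$ for the stationary distribution, and
\[
 \rho_N(t):=\max_{0\le x\le N}\|P_N^t(x,\cdot)-\pi_N\|_{\TV}.
\]

\begin{definition}\label{def:cutoff}
The sequence $(X_N)$ has a cutoff at $t_N$ with window $\omega_N$ if $\omega_N=o(t_N)$ and
\[
 \lim_{s\to\infty}\liminf_{N\to\infty}\rho_N(t_N-s\omega_N)=1,\qquad
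 \lim_{s\to\infty}\limsup_{N\to\infty}\rho_N(t_N+s\omega_N)=0 .
\]
A limit of the functions $s\mapsto\rho_N(t_N+s\omega_N)$ is called a limit profile.
\end{definition}

The deterministic version of the model approaches a fixed point $x^\star$ at exponential rate $J$, where
\[
 J:=\sqrt{(\lambda-\mu-\eps)^2+4\lambda\eps},\qquad
 x^\star:=\frac{\lambda-\mu-\eps+J}{2\lambda}.
\]
He, Luczak and Ross \cite[Theorem 1.2]{HLR} showed that, for fixed $\lambda,\mu,\eps$, there is a cutoff at $\frac1{2J}\log N$ with constant window. Their theorem does not identify the profile. It also requires a total rate of outside infection of order $N$, so it does not cover rare importations of disease or near-critical epidemics.

In this paper $\lambda,\mu,\eps$ are \emph{arbitrary positive functions of $N$}, and this dependence is left out of the notation. Whether there is a cutoff is decided by
\[
 K:=\frac{NJ^2}{(\lambda+\mu+\eps)^2},\qquad
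 a:=\frac{\eps N}{\lambda},\qquad
 a^*:=\begin{cases}a&\text{if }\lambda>\mu,\\ \infty&\text{if }\lambda\le\mu.\end{cases}
\]
The number $K$ measures the distance from criticality, and $a^*$ measures how readily a supercritical outbreak gets started. The cutoff time involves the quantities
\[
 \sigma^2:=\frac{\mu Nx^\star}{J},\quad
 S:=\max\Big\{1,\sigma,\frac\mu J\Big\},\quad
 A_0:=\frac{NJ(x^\star)^2}{\eps},\quad
 A_1:=\frac{NJ(1-x^\star)^2}{\mu}.
\]
Here $S$ is the scale of the fluctuations near $x^\star N$. For large $t$, the deterministic paths from $0$ and from $N$ are at distances about $A_0e^{-Jt}$ and $A_1e^{-Jt}$ from $x^\star N$.

\begin{theorem}\label{thm:criterion}
The sequence $(X_N)$ has a cutoff if and only if
\begin{equation}\label{eq:criterion}
 K\to\infty\qquad\text{and}\qquad a^*\log K\to\infty .
\end{equation}
In that case it has a cutoff at $t_N$ with window $w_N$, where
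\begin{equation}\label{eq:tw}
 t_N:=\frac1J\log\frac{A_0\vee A_1}{S},\qquad w_N:=\frac1J\Big(1+\frac1{a^*}\Big).
\end{equation}
The window is optimal: every cutoff window $\omega_N$, for any centring, satisfies $w_N=O(\omega_N)$.
\end{theorem}

To describe the profiles, put $\alpha:=(Nx^\star)^2/\sigma^2$. There are three regimes near the fixed point, each with a family of laws $(\nu_u)_{u\in\mathbb R}$.
\begin{itemize}
\item[(G)] \emph{Gaussian:} $\alpha\to\infty$ and $\sigma\to\infty$. Let $\nu_u$ be the normal law with mean $u$ and variance $1$.
\item[(P)] \emph{Poisson:} $\alpha\to\infty$ and $\sigma\to\bar\sigma\in[0,\infty)$. Let $\nu_u$ be the Poisson law with mean $\bar\sigma^2+|u|(1\vee\bar\sigma)$.
\item[(B)] \emph{Branching:} $\alpha\to\bar\alpha\in[0,\infty)$ and $J/\mu\to\delta\in[0,1]$. Let $\nu_u$ be the law on $[0,\infty)$ with
\begin{equation}\label{eq:laplace}
 \int e^{-vy}\,\nu_u(dy)=\big(1+(1-\delta)\psi\big)^{-\frac{\bar\alpha}{1-\delta}}
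 \exp\Big(-\frac{\theta\psi}{1+(1-\delta)\psi}\Big),\qquad v\ge0,
\end{equation}
where $\psi:=(1-e^{-\delta v})/\delta$ and $\theta:=|u|(1\vee\sqrt{\bar\alpha})$. At $\delta=0$ and $\delta=1$ the formula is read by continuity.
\end{itemize}
In (B), $\nu_0$ is a scaled negative binomial law, which becomes a gamma law at $\delta=0$ and a Poisson law at $\delta=1$. To obtain $\nu_u$, one adds a Poisson$(\theta)$ number of independent positive variables of mean one, which are scaled geometric, or exponential if $\delta=0$. For $\delta=0$ the result is a scaled noncentral chi-square law.

We call a sequence of parameters \emph{regular} if $K\to\infty$, $a^*\to\bar a\in[0,\infty]$, and one of (G), (P), (B) holds. By Lemma~\ref{lem:regimes} below, every sequence with $K\to\infty$ has a regular subsequence. All our statements apply along subsequences, so the next theorem covers every case in which there is a cutoff.

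\begin{theorem}\label{thm:profile}
Consider a regular sequence satisfying \eqref{eq:criterion}, and let $s\in\mathbb R$.
\begin{enumerate}[(i)]
\item Suppose $\bar a>0$. Let $W$ be a gamma variable with shape $\bar a$ and mean one, with $W=1$ if $\bar a=\infty$. Then
\[
 \rho_N\Big(t_N+\frac sJ\Big)\longrightarrow
 \Psi(s):=\big\|\EE\,\nu_{e^{-s}/W}-\nu_0\big\|_{\TV},
\]
where $\EE\,\nu_{e^{-s}/W}$ denotes the mixture over $W$.
\item Suppose $\bar a=0$. Then
\[
 \rho_N\Big(t_N+\frac{s}{aJ}\Big)\longrightarrow\min\{1,e^{-s}\}.
\]
\end{enumerate}
\end{theorem}

Fixed rates belong to (G), with $K\asymp N$ and $\bar a=\infty$. Substituting in \eqref{eq:tw} gives the exact form of the theorem of \cite{HLR}. We write $\Phi$ for the standard normal distribution function.

\begin{corollary}\label{cor:fixed}
For fixed $\lambda,\mu,\eps>0$ and every $s\in\mathbb R$,
\[
 \rho_N\Big(\frac{\log N}{2J}+s\Big)\longrightarrow 2\Phi\Big(\frac{Be^{-Js}}2\Big)-1,
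 \qquad
 B:=\frac{J^{3/2}}{\sqrt{\mu x^\star}}\max\Big\{\frac{(x^\star)^2}{\eps},\frac{(1-x^\star)^2}{\mu}\Big\}.
\]
\end{corollary}

We make three comments on these results. First, if $\lambda$ and $\mu$ are fixed and $\eps\to0$, then Theorem~\ref{thm:criterion} reads as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
 &\text{cutoff occurs}& Jt_N\text{, up to }O(1)&\text{order of }w_N\\ \hline
 \lambda<\mu&\text{always}&\log N-\tfrac12\log(1+\eps N)&1\\
 \lambda=\mu&\text{iff }\eps N\to\infty&\tfrac12\log(\eps N)&\eps^{-1/2}\\
 \lambda>\mu&\text{iff }\eps N\log N\to\infty&\tfrac12\log N+\log(1/\eps)&1+(\eps N)^{-1}
\end{array}
\]

Second, it is observed in \cite{HLR} that a small fixed $\eps$ roughly halves the mixing time of the subcritical SIS model. The first row of the table describes the whole transition between the two values. When $\eps N\to0$ in that row, we have $\bar\alpha=0$ and $\Psi(s)=1-\exp(-e^{-s})$. This matches the Gumbel law for the extinction time of the model without self-infection \cite{BHL}.

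Third, cutoff can fail in only two ways. Either the chain is in the critical window, where $K$ is bounded, or the random wait for a successful outbreak is at least of the order of the time the outbreak needs to spread. In these two cases we prove that there is no cutoff, but we do not identify the limiting shape of $\rho_N$.

\medskip
\noindent{\bf Related literature.}
Besides \cite{HLR}, the closest work is that of Barbour, Brightwell and Luczak \cite{BBL}. They prove cutoff with constant window for density dependent chains in any dimension, and they bound both tails of the transition. Their rate functions are fixed, and their main theorem does not give a profile. Ding, Lubetzky and Peres \cite{DLP} show that a sequence of birth-and-death chains has a cutoff exactly when the product of spectral gap and mixing time diverges. They bound the window by the geometric mean of the relaxation and mixing times; see also \cite{CSC}. These general results give neither the optimal window nor the profile for our model. Mixing of SIS dynamics with outside infection on other graphs is studied in \cite{KX}, and the time-dependent prevalence for small $\eps$ in \cite{VMW}.

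For $\eps=0$ and rates depending on $N$, the extinction time was analysed by Brightwell, House and Luczak \cite{BHL} in the subcritical range, and its limit laws were classified by Foxall \cite{Foxall}. We borrow from \cite{BHL} the device of bounding the epidemic between two linear chains. The principle that a population leaving a boundary follows its deterministic path with a random delay, determined by a branching process, is developed by Barbour, Hamza, Kaspi and Klebaner \cite{BHKK}.

The Gaussian profile is familiar from the hypercube \cite{DGM} and from small-noise diffusions \cite{BJ}. Olesker-Taylor and Schmid \cite{OTS} obtained the profiles of the Bernoulli--Laplace urn from Ornstein--Uhlenbeck and $M/M/\infty$ limits; see also \cite{GP}. We use the same limit processes in (G) and (P). The preservation of unimodality in Section~\ref{sec:mono} is classical. It follows from total positivity \cite{KM}, and is used in \cite{DLP} to study separation.

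\medskip
\noindent{\bf Proof and paper overview.}
Section~\ref{sec:det} introduces a coordinate in which the deterministic model is linear, and compares the scales of the problem. Section~\ref{sec:conc} shows that the chain follows the deterministic path in this coordinate, with constants that do not depend on the rates. Section~\ref{sec:mono} bounds $\rho_N$ using the distribution functions of the chain from just three starting states. This bound loses nothing in the limit, so weak convergence is enough to find the total variation profile. Section~\ref{sec:profile} establishes the weak limits, and proves Theorem~\ref{thm:profile} and the sufficiency of \eqref{eq:criterion}. Section~\ref{sec:nec} proves necessity.

From now on we often write $X,P^t,\pi,\rho$ without the subscript $N$. The generator of $X$ is $Q$, and $\PP_x$ is its law when $X(0)=x$. Weak convergence is denoted by $\Rightarrow$.

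\section{The deterministic model and its scales}\label{sec:det}

Put $p:=x^\star$ and $q:=1-p$. The deterministic model is
\[
 \frac{dx}{dt}=\lambda x(1-x)+\eps(1-x)-\mu x=-\lambda(x-p)(x+r),
\]
where $0<p<1$ and $-r<0$ is the other root. The roots differ by $J/\lambda$. Evaluating the quadratic at $0$ and $1$, we get
\begin{equation}\label{eq:param}
 J=\lambda(p+r),\quad \eps=\lambda pr,\quad \mu=\lambda q(1+r),\quad \lambda-\mu=\lambda(p-qr).
\end{equation}
Define
\[
 m:=Np,\quad \ell:=Nr,\quad L:=m+\ell,\quad c:=\frac{p+r}{1+r},\quad
 \Lambda:=\frac{\lambda+\mu+\eps}{J}=\frac{1+q+r}{p+r}.
\]
Then $p<c<1\le\Lambda$, and
\begin{equation}\label{eq:formulas}
\begin{gathered}
 K=\frac N{\Lambda^2},\qquad K\le Nc^2\le4K,\qquad a=Npr,\qquad \frac\mu J=\frac qc=\frac{\sigma}{\sqrt\alpha},\\
 \sigma^2=\frac{Npq}c,\quad \alpha=\frac{Npc}q,\quad A_0=m\Big(1+\frac pr\Big),\quad A_1=Nqc,\quad
 \frac{A_1}{A_0}=\frac{qr}{p(1+r)} .
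\end{gathered}
\end{equation}

For a state $x$, write $y:=x-m$. The rates satisfy
\begin{equation}\label{eq:rates}
 \frac{b(x)-d(x)}J=-y\Big(1+\frac yL\Big),\qquad
 \frac{b(x)+d(x)}J=2\sigma^2+\Big(\frac{2\mu}J-1\Big)y-\frac{y^2}L .
\end{equation}
Also $b(x)+d(x)\le(\lambda+\mu)x+\eps N$ and $\eps N=\lambda p\ell$. Hence
\begin{equation}\label{eq:total}
 \frac{b(x)+d(x)}{J}\le\min\big\{2S^2+2S|y|,\ \Lambda(x+\ell)\big\}.
\end{equation}
The linearising coordinate is the increasing function
\[
 z(x):=\frac{L(x-m)}{x+\ell}=L-\frac{L^2}{x+\ell}.
\]
It decays exactly like $e^{-Jt}$ along solutions of $\dot x=b(x)-d(x)$. It satisfies
\begin{equation}\label{eq:z}
 z(0)=-A_0,\qquad z(N)=A_1,\qquad \frac1y=\frac1{z}-\frac1L,\qquad \frac1{x+\ell}=\frac{L-z}{L^2}.
\end{equation}

\begin{lemma}\label{lem:scales}
Suppose $K\ge1$. Then
\begin{enumerate}[(1)]
\item $S/L\le K^{-1/2}$, \ $\Lambda/L\le K^{-1}$, \ and \ $\ell/\Lambda\ge\frac12\min\{K,a^*\}$;
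\item $m\le16KS$, \ $A_1\le4KS$, \ and \ $\frac12\sqrt K\le e^{Jt_N}\le64K^2(1+1/a^*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma^2\le N$ and $\mu/J\le\Lambda\le\sqrt N$, so $S\le\sqrt N$. Also $L\ge N/\Lambda=\sqrt{NK}$. This gives the first two bounds in (1). If $r\ge p$, then $\ell\ge L/2\ge K\Lambda/2$. If $r<p$, then $\lambda>\mu$ and $1+q+r<2$, so $\ell/\Lambda\ge Npr/2=a^*/2$.

For (2), $S\ge q/c$ gives $A_1/S\le Nc^2\le4K$. If $p\ge1/2$, then $m/S\le N\le4Nc^2$. If $p<1/2$, then $m/S\le Npc/q\le2Nc^2$. Thus $m\le16KS$. Either $p/r\le1$, or else $a^*=a$ and $p/r=Np^2/a\le4K/a^*$. Hence $A_0/S\le16K(2+4K/a^*)$, which gives the upper bound on $e^{Jt_N}$. For the lower bound, $A_0\vee A_1\ge Nc(p\vee q)\ge\frac12\sqrt{NK}$.
\end{proof}

In particular,
\begin{equation}\label{eq:orders}
 \text{under \eqref{eq:criterion},}\qquad Jt_N\asymp\log K\quad\text{and}\quad Jw_N=o(\log K).
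\end{equation}

\begin{lemma}\label{lem:regimes}
Suppose $K\to\infty$.
\begin{enumerate}[(1)]
\item If $a^*$ is bounded, then $Np^2\asymp K$ and $A_1/A_0\le r/p=O(1/K)$. Consequently $L\sim m$, $\Lambda\asymp1/p$, and both $J$ and $\lambda-\mu$ equal $\lambda p(1+O(1/K))$.
\item In regime \textup{(P)}, we have $q\le\mu/J\to0$, $Nq\to\bar\sigma^2$ and $A_1/A_0\to0$.
\item If $\alpha$ is bounded, then $p\to0$, $\limsup J/\mu\le1$, $A_0/A_1\to0$, and $\lambda<\mu$ for large $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) we have $\lambda>\mu$, so $qr<p$. Then $p+r<2p+pr$, whence $p<c<2p$ and $Np^2\asymp K$. The other claims follow from $r/p=a/(Np^2)$, \eqref{eq:param} and \eqref{eq:formulas}.

In (2), $q\le q/c=\sigma/\sqrt\alpha\to0$. So $p,c\to1$, and \eqref{eq:formulas} gives the rest.

In (3), $p/c=q\alpha/(Nc^2)\le\alpha/K\to0$. Since $c\le\min\{1,p+r\}$, both $p$ and $p/r$ tend to zero. So $qr>p$ for large $N$, which means $\lambda<\mu$. Finally, $J/\mu\le1/q$ and $A_1/A_0=(c/p)\,qr/(p+r)\to\infty$.
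\end{proof}

\section{Concentration around the deterministic path}\label{sec:conc}

This section has two results. The first controls the relative error in the coordinate $z$ while the chain is far from $m$ on the scale $S$. The second keeps the chain near $m$ once it has arrived. We assume $K\ge1$, and $C$ denotes absolute constants.

\begin{lemma}\label{lem:follow}
Let $x_0\ne m$ be a state, let $t\ge0$ and $0<\eta\le1$, and put
\[
 \Delta:=\frac{Se^{Jt}}{|z(x_0)|}+\frac{\Lambda}{x_0+\ell}+\frac{1+Jt}{\sqrt K}.
\]
Then
\[
 \PP_{x_0}\Big(\frac{z(X(t))}{z(x_0)e^{-Jt}}\notin[e^{-\eta},e^{\eta}]\Big)\le\frac{C\Delta}{\eta^2}.
\]
\end{lemma}

\begin{lemma}\label{lem:stay}
If $|x_0-m|\le R_0S$, then for all $t\ge0$ and $R>0$,
\[
 \PP_{x_0}\big(|X(t)-m|>RS\big)\le\frac{R_0^2+8}{R^2}+\frac{4R_0^2+16Jt}{K}.
\]
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:follow}}
We may assume that $\Delta/\eta^2$ is smaller than any given absolute constant. Let $\Theta:=\log|z|$, and set
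\[
 \zeta(s):=\Theta(X(s))-\Theta(x_0)+Js,\qquad T:=\inf\{s:|\zeta(s)|>\eta\}.
\]
Take $s<T\wedge t$ and write $x=X(s)$. Then $|z(x)|$ is within a factor $e$ of $|z(x_0)|e^{-Js}$. By \eqref{eq:z}, Lemma~\ref{lem:scales}(1) and the bound $|z(x_0)|\le L+L^2/(x_0+\ell)$,
\begin{equation}\label{eq:two}
 \frac S{|y|}\le\frac{eSe^{Js}}{|z(x_0)|}+\frac1{\sqrt K},\qquad
 \frac\Lambda{x+\ell}\le\frac{e\Lambda e^{-Js}}{x_0+\ell}+\frac{1+e}K .
\end{equation}
Both bounds are at most $4\Delta\le1/2$, so $|y|\ge2S\ge2$ and $x+\ell\ge2$. In particular, $z(X)$ keeps its sign up to and including time $T\wedge t$. Taylor expansion gives
\[
 \Theta(x\pm1)-\Theta(x)=\pm\Big(\frac1y-\frac1{x+\ell}\Big)+O\Big(\frac1{y^2}+\frac1{(x+\ell)^2}\Big).
\]
By \eqref{eq:rates}, $(b(x)-d(x))(1/y-1/(x+\ell))=-J$. So the absolute drift of $\zeta$ and the rate of its predictable quadratic variation are both at most
\[
 C\big(b(x)+d(x)\big)\Big(\frac1{y^2}+\frac1{(x+\ell)^2}\Big)\le CJ\Big(\frac S{|y|}+\frac\Lambda{x+\ell}\Big),
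\]
where we used \eqref{eq:total}. By \eqref{eq:two}, the integral of this over $[0,T\wedge t]$ is at most $C\Delta$.

Thus the stopped process $\zeta$ is the sum of a drift term bounded by $C\Delta\le\eta/2$ and a martingale with variance at most $C\Delta$. Doob's inequality gives $\PP_{x_0}(T\le t)\le C\Delta/\eta^2$. \qed

\subsection{Proof of Lemma~\ref{lem:stay}}
Let $V(x):=(x-m)^2$, and let $T$ be the first time at which $X-m<-L/2$. For $y\ge-L/2$, \eqref{eq:rates} and \eqref{eq:total} give
\[
 QV(x)=2y\big(b(x)-d(x)\big)+b(x)+d(x)\le J(-y^2+2S^2+2S|y|)\le J\big(4S^2-\tfrac12y^2\big).
\]
Dynkin's formula, applied to $V$ and to $e^{Js/2}V$ up to time $T\wedge t$, yields
\[
 \tfrac14L^2\,\PP_{x_0}(T\le t)\le(R_0^2+4Jt)S^2,\qquad
 \EE_{x_0}\big[V(X(t));\,T>t\big]\le(R_0^2+8)S^2 .
\]
The lemma follows from Markov's inequality and $S^2/L^2\le1/K$. \qed

\section{Bounds from monotonicity}\label{sec:mono}

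We prove two bounds on $\rho$ that hold for all values of the parameters. Set
\[
 F_x(j):=P^t(x,[0,j])-\pi([0,j]),\qquad \kappa_x(t):=\max_j|F_x(j)|.
\]
So $\kappa_x(t)$ is the Kolmogorov distance to stationarity from the state $x$.

\begin{lemma}\label{lem:three}
\begin{enumerate}[(1)]
\item The law $P^t(x,\cdot)$ is stochastically increasing in $x$, and $P^t(N,\cdot)$ is stochastically decreasing in $t$. The ratio $P^t(N,j)/\pi(j)$ is nondecreasing in $j$.
\item For every state $k$ and every $t\ge0$,
\[
 \kappa_0(t)\vee\kappa_N(t)\le\rho(t)\le\big(\kappa_0(t)\vee\kappa_N(t)\big)+\kappa_k(t).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call a function unimodal if it is nondecreasing up to some point and nonincreasing afterwards. Write $\nabla f(x):=f(x+1)-f(x)$. Take $\eta>0$ so small that $\eta b$ and $\eta d$ are at most $1/4$, and let $\tilde f:=f+\eta Qf$. For $0\le x<N$,
\[
 \nabla\tilde f(x)=\big(1-\eta b(x)-\eta d(x+1)\big)\nabla f(x)+\eta b(x+1)\nabla f(x+1)+\eta d(x)\nabla f(x-1).
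\]
So $\tilde f$ is monotone, in the same direction, whenever $f$ is.

Suppose instead that $\nabla f(x)\ge0$ for $x\le i$ and $\nabla f(x)\le0$ for $x>i$. Then $\nabla\tilde f(x)\ge0$ for $x<i$ and $\nabla\tilde f(x)\le0$ for $x>i+1$. Moreover,
\[
 \nabla\tilde f(i)\ge\tfrac12\nabla f(i)-\tfrac14|\nabla f(i+1)|,\qquad
 \nabla\tilde f(i+1)\le\tfrac14\nabla f(i)-\tfrac12|\nabla f(i+1)|.
\]
Hence $\nabla\tilde f(i)\ge\nabla\tilde f(i+1)$, and $\tilde f$ is unimodal. Since $P^t=\lim_{i\to\infty}(I+tQ/i)^i$, the operator $P^t$ preserves both monotonicity and unimodality.

This gives the first claim in (1), and the second follows by the Markov property. By reversibility, $P^t(x,j)/\pi(j)=(P^t\mathbf 1_{\{x\}})(j)/\pi(x)$. This function of $j$ is unimodal, and it is nondecreasing if $x=N$.

The lower bound in (2) is immediate. For the upper bound, the set $\{j:P^t(x,j)>\pi(j)\}$ is an interval, by unimodality. So there are $-1\le i\le j$ with
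\[
 \|P^t(x,\cdot)-\pi\|_{\TV}=F_x(j)-F_x(i).
\]
By (1), $F_x$ is nonincreasing in $x$. The right-hand side is therefore at most $F_0(j)-F_k(i)$ if $x\le k$, and at most $F_k(j)-F_N(i)$ if $x\ge k$.
\end{proof}

\begin{lemma}\label{lem:couple}
Let $t\ge0$ and $t'>0$, and put $g:=\min\{1,(1-\mu/\lambda)^++1/(\lambda t')\}$. Then
\[
 \rho(t+t')\le1-\EE_N\big[(1-g)^{X(t)}\big]\le\EE_N\min\{1,gX(t)\}.
\]
\end{lemma}

\begin{proof}
Couple two copies from any pair of states. In states $x\le x'$, let them have simultaneous births at rate $b(x)\wedge b(x')$ and simultaneous deaths at rate $\mu x$, and let the remaining jumps be made singly. The difference $D\ge0$ is absorbed at zero. It increases at rate $(b(x')-b(x))^+\le\lambda D$ and decreases at rate at least $\mu D$. So from time $t$ onwards it is dominated by a linear birth-and-death process with rates $\lambda,\mu$, started from $D(t)$.

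The survival probability $f$ of one line of descent solves $f'=(\lambda-\mu)f-\lambda f^2$ with $f(0)=1$. The positive function $f_1:=f-(1-\mu/\lambda)^+$ satisfies $f_1'\le-\lambda f_1^2$, so $f(t')\le g$. Hence $\PP(D(t+t')=0)\ge\EE(1-g)^{D(t)}$. Finally, $D(t)$ is at most the upper copy, whose law is stochastically dominated by $P^t(N,\cdot)$. The coupling inequality completes the proof.
\end{proof}

\section{Proof of the limit profiles}\label{sec:profile}

Throughout this section the parameter sequence is regular. We assume \eqref{eq:criterion} only from Section~\ref{sec:assembly} on. A path of the chain has up to three phases.
\begin{itemize}
\item[] \textbf{Initial phase}: if $\bar a<\infty$, the chain leaves $0$ like a branching process with immigration, which produces a random delay.
\item[] \textbf{Intermediate phase}: the chain follows the deterministic path, as in Section~\ref{sec:conc}.
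\item[] \textbf{Final phase}: on the scale $S$ around $m$, the chain is close to a process with linear drift and explicit transition laws.
\end{itemize}
We treat the first and last phases, and then join them through the middle one. Limit statements for arbitrary deterministic sequences of states and times will also be applied to random ones. This is justified by the strong Markov property, Skorokhod's representation theorem and bounded convergence.

\subsection{Initial phase}
Suppose $\bar a<\infty$, so that $a^*=a$ for large $N$ and Lemma~\ref{lem:regimes}(1) applies. Define
\begin{equation}\label{eq:n}
 n:=\lceil K^{1/4}/p\rceil,\qquad \tau:=\inf\{t:X(t)=n\},\qquad \Xi:=J\tau+\log\frac{|z(n)|}{A_0}.
\end{equation}
Then $n/\Lambda\asymp K^{1/4}$, $n/m\asymp K^{-3/4}$ and $\ell=a/p=o(n)$. It follows that $|z(n)|/A_0\sim\ell/n=a/(np)$, so
\begin{equation}\label{eq:Xi}
 \Xi=J\tau-\log(np)+\log a+o(1).
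\end{equation}
Also $|z(n)|\ge m-n\sim L$, so $|z(n)|/S\to\infty$.

\begin{lemma}\label{lem:escape}
Start the chain at $0$. If $0<\bar a<\infty$, then $\Xi\Rightarrow-\log W$, with $W$ as in Theorem~\ref{thm:profile}. If $\bar a=0$, then $a\Xi$ converges in law to an exponential variable of mean one.
\end{lemma}

\begin{proof}
We have $b(x)=\lambda(1-x/N)(x+a)$. Let $Z$ be the chain with birth rate $\lambda'(x+a)$ and death rate $\mu x$, started at $0$, and let $\tau'$ be its hitting time of $n$. Then $\tau$ lies stochastically between the times $\tau'$ for $\lambda'=\lambda$ and for $\lambda'=\lambda(1-n/N)$. It is enough to prove the lemma with $\tau'$ in place of $\tau$, for each of these two choices. For both,
\[
 J':=\lambda'-\mu=J\big(1+O(K^{-3/4})\big),\qquad \gamma:=\lambda'/J'\sim1/p .
\]

The process $M(t):=e^{-J't}(Z(t)+a\gamma)$ is a nonnegative martingale. The variable $Z(t)$ is negative binomial, with
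\[
 \EE\, v^{Z(t)}=\big(1+\gamma(e^{J't}-1)(1-v)\big)^{-a},\qquad 0\le v\le1 .
\]
So the almost sure limit of $M$ is $\gamma\Gamma_a$, where $\Gamma_a$ is a gamma variable with shape $a$ and scale one.

By the strong Markov property, $\gamma\Gamma_a=e^{-J'\tau'}M_n$, where $M_n$ is distributed as the martingale limit for the chain started at $n$. Its mean is $n+a\gamma$. The total jump rate of $Z$ is at most $2\lambda'(Z+a\gamma)$, so
\[
 \operatorname{Var}M_n\le\int_0^\infty e^{-2J't}\,2\lambda'(n+a\gamma)e^{J't}\,dt=2\gamma(n+a\gamma).
\]
Since $\gamma=o(n)$, we get $M_n/n\to1$ in probability. Therefore
\[
 J'\tau'=\log(np)-\log\Gamma_a+o_{\PP}(1).
\]

If $\bar a>0$, then $\Gamma_a/a\Rightarrow W$. If $a\to0$, integrating the gamma density gives $\PP(\Gamma_a<e^{-s/a})\to e^{-s}$ for $s>0$, so $-a\log\Gamma_a$ is asymptotically exponential with mean one. In both cases $\log\Gamma_a=O_{\PP}(1/a)$. Since $\log(np)=O(\log K)$, replacing $J'$ by $J$ gives
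\[
 J\tau'-\log(np)+\log a=-\log(\Gamma_a/a)+o_{\PP}(1/a).
\]
Both claims now follow from \eqref{eq:Xi}, using $a\log a\to0$ for the second.
\end{proof}

\subsection{Final phase}
Define the monotone rescaling
\[
 \varphi_N(x):=\begin{cases}
 (x-m)/\sigma&\text{in (G)},\\
 N-x&\text{in (P)},\\
 \delta x&\text{in (B) with }\delta>0,\\
 Jx/\mu&\text{in (B) with }\delta=0.
 \end{cases}
\]
By \eqref{eq:formulas} and Lemma~\ref{lem:regimes}, the scales compare as follows.
\begin{equation}\label{eq:S}
\begin{aligned}
 &\text{In (G):}&&S=\sigma\text{ for large }N.\\
 &\text{In (P):}&&S\to1\vee\bar\sigma\ \text{ and }\ N-m\to\bar\sigma^2.\\
 &\text{In (B):}&&JS/\mu\to1\vee\sqrt{\bar\alpha}\ \text{ and }\ Jm/\mu=\alpha\to\bar\alpha.
\end{aligned}
\end{equation}
In particular, a sequence $\varphi_N(x_N)$ is bounded exactly when $(x_N-m)/S$ is bounded.

\begin{lemma}\label{lem:local}
There is a sequence $T_N^*\to\infty$ with the following property. Suppose that $T_N\to\infty$, $T_N\le T_N^*$, and $e^{-T_N}(x_N-m)/S\to u\in\mathbb R$. Then $\varphi_N(X(T_N/J))\Rightarrow\nu_u$ under $\PP_{x_N}$.
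\end{lemma}

\begin{proof}
Put $Y_N(T):=\varphi_N(X(T/J))$. We first find the weak limit $Y$ of this process when $Y_N(0)\to y_0$. In the lattice cases, convergence of the jump rates to those of a nonexplosive chain is sufficient. In the other cases we use the diffusion approximation \cite[Chapter 7, Theorem 4.1]{EK}. It applies when the jump sizes tend to zero and the drift and variance rates converge locally uniformly to the continuous coefficients of a well-posed stochastic differential equation. Recall that $S/L\to0$.

In (G), by \eqref{eq:rates}, the drift and variance rates of $Y_N$ at $\xi$ are
\[
 -\xi\Big(1+\frac{\xi\sigma}L\Big)\to-\xi,\qquad
 2+\Big(\frac2{\sqrt\alpha}-\frac1\sigma\Big)\xi-\frac{\xi^2}L\to2 .
\]
So $Y$ is an Ornstein--Uhlenbeck process, and $Y(T)$ is normal with mean $y_0e^{-T}$ and variance $1-e^{-2T}$.

In (P), the upward and downward rates of $Y_N$ at $j$ are
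\[
 \frac{q(N-j)}c\to\bar\sigma^2,\qquad \frac{j(1+pr-j/N)}{p+r}\to j .
\]
The second limit holds because $p\le(1+pr)/(p+r)\le1/p$. So $Y$ is an $M/M/\infty$ queue. The variable $Y(T)$ is the sum of independent Binomial$(y_0,e^{-T})$ and Poisson$(\bar\sigma^2(1-e^{-T}))$ variables.

In (B) with $\delta>0$, \eqref{eq:rates} gives, for each fixed $x$,
\[
 \frac{d(x)}J\to\frac x\delta,\qquad \frac{b(x)}J\to\frac{(1-\delta)x+\bar\alpha}{\delta}.
\]
So $Y/\delta$ is a linear birth-and-death process with immigration. In (B) with $\delta=0$, the drift and variance rates of $Y_N$ at $\xi\ge0$ tend to $\bar\alpha-\xi$ and $2\xi$. So $Y$ is the square-root diffusion with these coefficients, which is well posed by the Yamada--Watanabe theorem. In both cases the classical formula for the transition law is
\[
 \EE\, e^{-vY(T)}=R^{-\frac{\bar\alpha}{1-\delta}}\Big(1-\frac{\delta\psi e^{-T}}R\Big)^{y_0/\delta},\qquad
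 R:=1+(1-\delta)\psi(1-e^{-T}),
\]
with $\psi$ as in \eqref{eq:laplace} and the same convention at $\delta=0,1$.

In every case the law of $Y(T)$ is continuous in $(y_0,T)$, and $Y$ has no fixed times of discontinuity. So the bounded Lipschitz distance between the laws of $Y_N(T)$ and $Y(T)$, started from a common point $y_0$, tends to zero uniformly over $|y_0|,T\le M$, for each fixed $M$. By a diagonal argument, this remains true for some sequence $M=M_N\to\infty$. Take $T_N^*:=\frac12\log M_N$.

Under the hypotheses of the lemma, \eqref{eq:S} shows that $e^{-T_N}\varphi_N(x_N)$ tends to $u$, $|u|(1\vee\bar\sigma)$ and $|u|(1\vee\sqrt{\bar\alpha})$ in (G), (P) and (B) respectively. In particular $|\varphi_N(x_N)|\le M_N$ for large $N$, so we may replace $Y_N$ by $Y$. The explicit laws above then converge to $\nu_u$.
\end{proof}

Call the sequence \emph{degenerate} if it is in (B) with $\bar\alpha=\delta=0$. In all other cases the laws $\nu_u$ either have no atoms, or live on a fixed lattice that contains the values of $\varphi_N$. Consequently:
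\begin{equation}\label{eq:uniform}
 \parbox{0.85\textwidth}{for a nondegenerate sequence, weak convergence of $\varphi_N(X)$ to a mixture of the laws $\nu_u$ implies uniform convergence of the distribution functions.}
\end{equation}

\subsection{Intermediate phase}

\begin{proposition}\label{prop:approach}
Let states $x=x_N$ and times $t=t(N)$ satisfy
\[
 \frac{x+\ell}\Lambda\to\infty,\qquad 0\le Jt\le K^{1/3},\qquad \frac{z(x)e^{-Jt}}S\to u\in[-\infty,\infty).
\]
\begin{enumerate}[(1)]
\item If $u$ is finite and $Jt\to\infty$, then $\varphi_N(X(t))\Rightarrow\nu_u$ under $\PP_x$.
\item If $u=-\infty$, then $(X(t)-m)/S\to-\infty$ in probability under $\PP_x$.
\end{enumerate}
\end{proposition}

By Lemma~\ref{lem:scales}(1), the first hypothesis holds for all $x$ if $\bar a=\infty$. If $\bar a<\infty$, it holds for all $x\ge n$, and in particular for $\lfloor m\rfloor$ and $N$.

\begin{proof}
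For (2), Lemma~\ref{lem:follow} applies with $\Delta\to0$, and gives $z(X(t))/S\to-\infty$ in probability. The claim follows from \eqref{eq:z}, since $S/L\to0$ and $y$ has the sign of $z$.

For (1), take $T=T_N\to\infty$ with $T\le\min\{T_N^*,Jt,\frac18\log K\}$, so that $Se^T=o(L)$. By Lemma~\ref{lem:local} it suffices to prove that
\begin{equation}\label{eq:entry}
 e^{-T}\big(X(t-T/J)-m\big)/S\to u\quad\text{in probability}.
\end{equation}
If $u\ne0$, Lemma~\ref{lem:follow} applies at time $t-T/J$ with $\Delta\to0$. It gives $e^{-T}z(X(t-T/J))/S\to u$ in probability, and \eqref{eq:entry} follows from \eqref{eq:z}.

If $u=0$, let $T$ grow so slowly that also $|z(x)|e^{-Jt}/S\le e^{-T/2}$. Then
\[
 t':=\frac1J\log^+\frac{|z(x)|}{Se^{T/2}}\le t-\frac TJ .
\]
With probability tending to one, $|z(X(t'))|\le2Se^{T/2}$. This is trivial if $t'=0$, and otherwise follows from Lemma~\ref{lem:follow}. On this event $|X(t')-m|\le3Se^{T/2}$ for large $N$. Lemma~\ref{lem:stay}, applied from time $t'$ with $R_0=3e^{T/2}$ and $R=e^{3T/4}$, now gives \eqref{eq:entry}.
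\end{proof}

\subsection{Identifying the profile}\label{sec:assembly}

\begin{lemma}\label{lem:pi}
Under \eqref{eq:criterion}, the image of $\pi$ under $\varphi_N$ converges weakly to $\nu_0$.
\end{lemma}

\begin{proof}
Let $t:=K^{1/3}/J$. By \eqref{eq:orders}, $\max_x|z(x)|e^{-Jt/2}/S\to0$. Proposition~\ref{prop:approach} gives $\varphi_N(X(t))\Rightarrow\nu_0$ from the state $N$, and also from $0$ if $\bar a=\infty$. If $\bar a<\infty$, then $J\tau=O_{\PP}(\log K)$ by Lemma~\ref{lem:escape} and \eqref{eq:Xi}. So $\PP_0(\tau\le t/2)\to1$, and restarting the chain at time $\tau$ gives the same limit from $0$. By Lemma~\ref{lem:three}(1), $\pi$ lies stochastically between $P^t(0,\cdot)$ and $P^t(N,\cdot)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Let $k:=\lfloor m\rfloor$, so that $|z(k)|\le2$ for large $N$.

(i) Put $t:=t_N+s/J$. It suffices to prove the claim along subsequences on which $A_i/(A_0\vee A_1)\to\beta_i$ for $i=0,1$. We claim that
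\begin{equation}\label{eq:limits}
 \varphi_N(X(t))\Rightarrow
 \begin{cases}
 \nu_{\beta_1e^{-s}}&\text{under }\PP_N,\\
 \nu_0&\text{under }\PP_k,\\
 \EE\,\nu_{-\beta_0e^{-s}/W}&\text{under }\PP_0.
 \end{cases}
\end{equation}
Proposition~\ref{prop:approach} and \eqref{eq:orders} give the first two lines, and the third if $\bar a=\infty$. If $\bar a<\infty$, then $A_0\ge A_1$ for large $N$, and
\[
 \frac{z(n)e^{-J(t-\tau)}}S=-e^{\Xi-s}\Rightarrow-\frac{e^{-s}}W
\]
by Lemma~\ref{lem:escape}. Since $|z(n)|/S\to\infty$, this forces $J(t-\tau)\to\infty$ in probability. Applying the proposition from time $\tau$ proves the third line.

Next we check that the larger of the total variation distances from $\nu_0$ to the first and third laws in \eqref{eq:limits} is $\Psi(s)$. Replacing $u$ by $-u$ throughout a mixture does not change its distance from $\nu_0$. By Lemma~\ref{lem:regimes} there are three cases.
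\begin{itemize}
\item If $\bar a<\infty$, or in (P), then $(\beta_0,\beta_1)=(1,0)$.
\item In (B), $(\beta_0,\beta_1)=(0,1)$ and $W=1$.
\item In (G) with $\bar a=\infty$, we have $W=1$ and $\beta_0\vee\beta_1=1$. The distance $\|\nu_u-\nu_0\|_{\TV}=2\Phi(|u|/2)-1$ increases with $|u|$.
\end{itemize}
The assertion holds in each case. Total variation distance is lower semicontinuous under weak convergence, so Lemma~\ref{lem:pi} gives $\liminf\rho(t)\ge\Psi(s)$.

Suppose the sequence is nondegenerate. By \eqref{eq:uniform}, $\kappa_k(t)\to0$, while $\kappa_0(t)$ and $\kappa_N(t)$ converge to the Kolmogorov distances between $\nu_0$ and the corresponding laws in \eqref{eq:limits}. These are at most the total variation distances. Hence Lemma~\ref{lem:three}(2) gives $\limsup\rho(t)\le\Psi(s)$.

In the degenerate case, $\nu_0$ is the point mass at zero and $\nu_u(\{0\})=e^{-|u|}$. So $\Psi(s)=1-\exp(-e^{-s})$. Here $c\le J/\mu\to0$, so $p,r\to0$ and $\lambda\sim\mu$. Also $\lambda<\mu$ for large $N$. For fixed $\eta>0$, Lemma~\ref{lem:couple} with $t'=\eta/J$ and \eqref{eq:limits} give
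\[
 \limsup\rho\Big(t_N+\frac{s+\eta}J\Big)\le\int\min\{1,y/\eta\}\,\nu_{e^{-s}}(dy)\le\Psi(s).
\]
Replacing $s$ by $s-\eta$ and letting $\eta\downarrow0$ completes the proof of (i).

(ii) Put $t:=t_N+s/(aJ)$. The sequence is nondegenerate, since (B) forces $\bar a=\infty$. We have $1/a=o(\log K)$ and $A_1/A_0=O(1/K)$. So $Jt\asymp\log K$, and
\[
 z(N)e^{-Jt}/S=(A_1/A_0)e^{-s/a}\to0 .
\]
Proposition~\ref{prop:approach}, Lemma~\ref{lem:pi} and \eqref{eq:uniform} give $\kappa_N(t)\to0$ and $\kappa_k(t)\to0$. By Lemma~\ref{lem:three}(2), $\rho(t)=\kappa_0(t)+o(1)$.

Start the chain at $0$, condition on $\tau$, and fix $\eta>0$. We have
\[
 z(n)e^{-J(t-\tau)}/S=-e^{(a\Xi-s)/a}.
\]
On the event $\{a\Xi\le s-\eta\}$, this tends to zero and $J(t-\tau)\to\infty$. So the conditional law of $\varphi_N(X(t))$ tends to $\nu_0$, uniformly on this event. On the event $\{a\Xi\ge s+\eta\}$, either $\tau>t$ and $X(t)<n$, or Proposition~\ref{prop:approach}(2) applies. In both cases $(X(t)-m)/S\to-\infty$ in probability, whereas $(X-m)/S$ is tight under $\pi$. Therefore
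\[
 \PP_0(a\Xi\ge s+\eta)-o(1)\le\kappa_0(t)\le\PP_0(a\Xi>s-\eta)+o(1).
\]
Now apply Lemma~\ref{lem:escape} and let $\eta\downarrow0$.
\end{proof}

\subsection{Cutoff and optimality of the window}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, assuming \eqref{eq:criterion}]
By \eqref{eq:orders}, $w_N=o(t_N)$. Along a regular subsequence, let $v_N:=1/J$ if $\bar a>0$, and $v_N:=1/(aJ)$ if $\bar a=0$. Then $v_N\asymp w_N$, and $\rho(t_N+sv_N)$ converges by Theorem~\ref{thm:profile}.

The limit tends to $1$ as $s\to-\infty$, tends to $0$ as $s\to\infty$, and lies in $(0,1)$ for $s>0$. This is clear in case (ii). In case (i), the first two properties hold because $\nu_u$ escapes to infinity as $u\to\infty$, and tends to $\nu_0$ in total variation as $u\to0$. For the third, the mixture has a larger mean than $\nu_0$, so the two laws differ. They are not mutually singular: both have positive densities in (G), both have an atom at zero in (P), and $\nu_u\ge e^{-\theta}\nu_0$ in (B).

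Suppose the second limit in Definition~\ref{def:cutoff} failed for the original sequence. Then $\rho(t_N+s_Nw_N)$ would stay bounded away from zero along a subsequence, for some $s_N\to\infty$. Since $\rho$ is nonincreasing, this is impossible along a regular further subsequence. The first limit is proved in the same way.

Finally, suppose there is a cutoff at $t_N'$ with window $\omega_N$. Along a regular subsequence, $\rho(t_N+v_N)$ and $\rho(t_N+2v_N)$ have limits in $(0,1)$. So both times equal $t'_N+O(\omega_N)$, and $w_N=O(\omega_N)$ along that subsequence. Every subsequence has a regular further subsequence, so $w_N=O(\omega_N)$ for the whole sequence.
\end{proof}

\section{Proof that the criterion is necessary}\label{sec:nec}

If \eqref{eq:criterion} fails, then some subsequence satisfies the hypothesis of one of the next two lemmas. Cutoff passes to subsequences, so these lemmas complete the proof of Theorem~\ref{thm:criterion}.

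\begin{lemma}\label{lem:critical}
If $K$ is bounded, then there is no cutoff.
\end{lemma}

\begin{lemma}\label{lem:rare}
If $K\to\infty$ and $a^*\log K$ is bounded, then there is no cutoff.
\end{lemma}

In both proofs we assume that there is a cutoff at some time $t_N'$, and derive a contradiction. The assumption implies that, for fixed $\beta>0$,
\begin{equation}\label{eq:assume}
 \rho(\beta t'_N)\to1\ \text{ if }\beta<1,\qquad \rho(\beta t'_N)\to0\ \text{ if }\beta>1 .
\end{equation}
Implied constants may now depend on the bound in the hypothesis.

\subsection{Proof of Lemma~\ref{lem:critical}}
Let $k:=\lceil\sqrt N\rceil$. Since $Nc^2\le4K$, both $p$ and $r$ are $O(1/k)$. Hence $m=O(k)$, $a=O(1)$ and $\mu/\lambda=1+O(1/k)$.

We first bound $t'_N$. By \eqref{eq:rates} and Jensen's inequality, $f(t):=\EE_NX(t)-m$ satisfies $f'\le-Jf-\lambda f^2/N$. So $f(t)\le N/(\lambda t)$. Apply Lemma~\ref{lem:couple} with $t=t'=k/\lambda$, for which $\EE_NX(t)=O(k)$ and $g=O(1/k)$. By Jensen's inequality again,
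\[
 \rho(2k/\lambda)\le1-(1-g)^{\EE_NX(t)},
\]
which is bounded away from one. Thus \eqref{eq:assume} gives $t'_N=O(k/\lambda)$.

Next we bound the spectral gap. By detailed balance, for $k\le x<N$,
\[
 \frac{\pi(x+1)}{\pi(x)}=\frac\lambda\mu\Big(1-\frac xN\Big)\frac{x+a}{x+1}=\Big(1-\frac xN\Big)e^{O(1/k)} .
\]
So $\pi(x)\asymp\pi(k)$ for $k\le x\le4k$, and $\pi(k+j)\le\pi(k)\exp(O(j/k)-j^2/(2N))$ for all $j\ge0$. It follows that $\pi([k,N])=O(k\pi(k))=O(\pi([k,2k]))$. Hence $\pi([0,2k])$ is bounded away from zero.

Let $\chi$ equal $0$ on $[0,2k]$ and $1$ on $[3k,N]$, and let it be linear in between. Since $b(x)=O(\lambda k)$ for $x\le3k$, the variational formula gives
\[
 \mathrm{gap}\le\frac{\sum_x\pi(x)b(x)(\nabla\chi(x))^2}{\operatorname{Var}_\pi\chi}
 \le\frac{O(\lambda\pi(k))}{\pi([0,2k])\,\pi([3k,N])}=O(\lambda/k).
\]
Evaluating an eigenfunction for the gap where its modulus is largest gives the standard bound $\rho(t)\ge\frac12e^{-\mathrm{gap}\cdot t}$. So $\liminf\rho(2t'_N)>0$, contrary to \eqref{eq:assume}. \qed

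\subsection{Proof of Lemma~\ref{lem:rare}}
Pass to a regular subsequence. It has $\bar a=0$, so it is nondegenerate. Let $n$ and $\tau$ be as in \eqref{eq:n}, and put
\[
 H:=\{n,\ldots,N\},\qquad h:=\frac{3\log K}J,\qquad t:=\frac34t'_N .
\]
We shall show that
\begin{equation}\label{eq:goal}
 \liminf\PP_0(\tau>2t)>0\qquad\text{and}\qquad P^{2t}(N,H)\to1 .
\end{equation}
This contradicts \eqref{eq:assume}, because
\[
 2\rho(2t)\ge P^{2t}(N,H)-P^{2t}(0,H)\ge P^{2t}(N,H)-\PP_0(\tau\le2t).
\]

\emph{Step 1: starting states in $H$ are forgotten by time $h$.}
By Lemma~\ref{lem:scales}(2), $z(N)\le4KS$ and $|z(n)|\le Lm/n=O(K^{7/4}S)$. So Proposition~\ref{prop:approach} gives the limit $\nu_0$ from each of the states $n$ and $N$, at each of the times $h$ and $2h$. In particular $P^{2h}(N,H)\to1$. Put
\[
 D(s):=\max_j\big\{P^s(n,[0,j])-P^s(N,[0,j])\big\}.
\]
Then $D(h)\to0$ by \eqref{eq:uniform}. For $s\ge h$, the function $x\mapsto P^{s-h}(x,[0,j])$ is nonincreasing with values in $[0,1]$. It is therefore a nonnegative combination of indicators of intervals $[0,i]$, with total weight at most one. So $D(s)\le D(h)$ for all $s\ge h$.

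\emph{Step 2: the first part of \eqref{eq:goal}.}
Restart the chain at time $\tau$, and use Step 1 and the monotonicity of $P^s(N,\cdot)$ in $s$. For all $s\ge0$ and all $j$, this gives
\[
 P^{s+h}(0,[0,j])\le\PP_0(\tau>s)+D(h)+P^{s+h}(N,[0,j]).
\]
Since $\pi$ lies stochastically between these two laws, Lemma~\ref{lem:three}(2) with $k=0$ gives
\begin{equation}\label{eq:wait}
 \rho(s+h)\le2\,\PP_0(\tau>s)+2D(h).
\end{equation}
By \eqref{eq:Xi}, $aJ\tau=a\Xi+a\log(np)+o(1)$, and $0\le a\log(np)=O(1)$ by hypothesis. So Lemma~\ref{lem:escape} shows that $aJ\tau$ is tight, and that $\liminf\PP_0(aJ\tau>v)\ge e^{-v}$ for every $v>0$. Also $aJh=O(1)$. Thus \eqref{eq:wait} and \eqref{eq:assume} force $aJt'_N=O(1)$, and the first part of \eqref{eq:goal} follows.

\emph{Step 3: the second part of \eqref{eq:goal}.}
If $t\le h$, then $P^{2t}(N,H)\ge P^{2h}(N,H)\to1$. So we may assume $t>h$. Then $1/J=o(t'_N)$, and $\rho(t+1/J)\to1$ by \eqref{eq:assume}. In Lemma~\ref{lem:couple} with $t'=1/J$ we have $g\le3p$ for large $N$. So $\EE_N\min\{1,3pX(t)\}\to1$, and
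\begin{equation}\label{eq:notlow}
 \PP_N\big(X(t)\ge1/(6p)\big)\to1 .
\end{equation}

It remains to exclude the set $I:=\{x:1/(6p)\le x<n\}$. For $1\le x\le3n$ and large $N$,
\[
 \frac{(x+1)\pi(x+1)}{x\pi(x)}=\frac{b(x)}{\mu x}\ge\frac{\lambda(1-3n/N)}\mu\ge1+\frac p2\ge e^{p/3}.
\]
Here we used $\lambda-\mu\sim\lambda p$ and $n/N=o(p)$. Hence $\pi(x)\le18np\,e^{-np/3}\pi(x')$ whenever $x\in I$ and $2n\le x'\le3n$. The ratio $P^t(N,\cdot)/\pi$ is nondecreasing and $|I|\le n$, so
\[
 P^t(N,I)\le\frac{\pi(I)}{\pi([2n,3n])}\le18np\,e^{-np/3}\to0 .
\]
Together with \eqref{eq:notlow}, this gives $P^t(N,H)\to1$. Finally, by monotonicity and Step 1,
\[
 P^{2t}(N,H)\ge P^t(N,H)\,P^t(n,H)\ge P^t(N,H)\big(P^t(N,H)-D(h)\big)\to1 .
\]
This proves \eqref{eq:goal}, and hence the lemma. \qed

\end{document}
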